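\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=\textup{(\roman{*})}}

\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\ret}{\mathcal{R}}
\newcommand*{\lang}{\mathcal{L}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\from}{\colon}
\newcommand*{\gen}[1]{\left\langle #1\right\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Eventual stability of return groups from a single word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gheeraert, Goulet-Ouellet, Leroy and Stas characterized the minimal shift spaces whose return groups, read in a subgroup separable group, are eventually stable. We give a short and self-contained proof of their theorem, without Rauzy graphs. It rests on one observation: a word whose return group is unchanged by right extensions determines the return group of every word in which it occurs. The same argument shows that, in an arbitrary group, eventual stability amounts to having finitely many return groups. An example shows that the other equivalences fail in general.
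\end{abstract}

\maketitle

\section{Introduction}

Return words, studied by Durand in~\cite{Durand}, record what is read in a shift space between one occurrence of a word and the next. The subgroups they generate, called return groups, behave very regularly in several classical families. Berthé et al.\ proved that in a minimal dendric shift space they all equal the free group over the alphabet~\cite{Tree}, and Goulet-Ouellet extended this to suffix-connected languages~\cite{Suffix}. Their images in finite groups are related to skew products and cobounding maps~\cite{Density}.

Gheeraert, Goulet-Ouellet, Leroy and Stas placed these results in a common framework, that of \emph{eventual stability}~\cite{GGLS}. Their main theorem \cite[Theorem~21]{GGLS} compares eventual stability with three other conditions: there are finitely many return groups; the return groups of all but finitely many words are conjugate; the return groups of infinitely many words are conjugate. Eventual stability always implies the other three, and all four are equivalent in subgroup separable groups. They ask which equivalences survive in other groups. (Statement numbers and this question refer to the arXiv version of~\cite{GGLS}.)

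The proof in~\cite{GGLS}, which is the only one we know of, obtains conjugacy through a second family of subgroups, defined by loops in Rauzy graphs. Eventual stability is first translated into a property of these Rauzy groups \cite[Proposition~7]{GGLS}, by means of an inclusion taken from the proof of \cite[Theorem~4.7]{Tree}. The Rauzy groups are then conjugate because the graphs are strongly connected. The conjugacy of return groups in~\cite{Suffix} also goes through Rauzy groups.

Our aim is to remove this machinery. We replace it by one chain of inclusions between return groups (Lemma~\ref{l:key}), which gives conjugacy and also reduces eventual stability to a property of a single word. The theorem follows at once, in a stronger form: the first two conditions are equivalent in every group.

Several ingredients are not new, although we prove all of them. Lemma~\ref{l:factor} is essentially \cite[Lemma~3]{GGLS}, which builds on \cite[Proposition~2.6]{Durand}. The step that uses separability is a shortened form of the argument of~\cite{GGLS}, including a counting argument credited there to Raptis and Varsos~\cite{RV}. Finally, the device of completing a word into a product of return words appears, for another purpose, in the proof of \cite[Lemma~38]{GGLS}. We use it as one does to change the base point of a fundamental group.

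The paper is organized as follows. Section~\ref{s:pre} fixes the notation. Section~\ref{s:stability} contains the key lemma and the proof of the theorem (Theorem~\ref{t:main}). Section~\ref{s:example}, on which the proof does not depend, completes the answer to the question above by showing that no further implication holds in general (Proposition~\ref{p:example}).

\section{Preliminaries}\label{s:pre}

Throughout, $\cA$ is a finite alphabet. The free monoid $\cA^*$ is regarded as a subset of the free group $F_\cA$, and $\cA^+$ is the set of non-empty words.

\subsection{Shift spaces}

A \emph{shift space} is a non-empty, closed, shift-invariant set $X\subseteq\cA^\Z$. Its \emph{language} $\lang(X)$ is the infinite set formed by the finite factors of its elements. Recall that $X$ is \emph{minimal} exactly when $\lang(X)$ is \emph{uniformly recurrent}: each $w\in\lang(X)$ occurs in all sufficiently long words of $\lang(X)$. In that case, given $w,u\in\lang(X)$, there is a word $q\in w\cA^*$ with $qu\in\lang(X)$. Indeed, in a point of $X$ containing $u$, the word $w$ occurs somewhere to the left of $u$.

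\subsection{Return words and return groups}

The set of \emph{return words} to $u\in\lang(X)$ is
\[
    \ret_X(u)=\{r\in\cA^+ \mid ru\in\lang(X)\cap u\cA^*,\ ru\notin\cA^+u\cA^+\}.
\]
It is finite when $X$ is minimal, because the gaps between occurrences of $u$ are bounded.

From now on, $X$ is a minimal shift space over $\cA$ and $\varphi\from F_\cA\to G$ is a group morphism. The \emph{return group} of $u\in\lang(X)$ in $G$ is the finitely generated subgroup
\[
    H_u=\varphi\gen{\ret_X(u)}.
\]
For $H\leq G$ and $p\in\cA^*$, we write $H^p=\varphi(p)^{-1}H\varphi(p)$, so that $(H^q)^p=H^{qp}$.

\begin{lemma}\label{l:factor}
    Let $u,r,p,s\in\cA^*$.
    \begin{enumerate}[label=\textup{(\alph*)}]
        \item If $ru\in\lang(X)\cap u\cA^*$, then $\varphi(r)\in H_u$.
        \item If $pus\in\lang(X)$, then $H_{pus}^{\,p}\leq H_u$. In particular, $H_{us}\leq H_u$.
    \end{enumerate}
\end{lemma}

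\begin{proof}
    (a) Cutting $r$ at each position where an occurrence of $u$ begins in $ru$ writes $r$ as a product of return words to $u$.

    (b) Let $r\in\ret_X(pus)$. As $rpus$ begins with $pus$, we have $rp=pr'$ for a word $r'$ such that $r'u\in\lang(X)\cap u\cA^*$. By (a), $\varphi(p^{-1}rp)=\varphi(r')\in H_u$.
\end{proof}

\section{Eventual stability}\label{s:stability}

\subsection{Stable words}

We phrase the notion introduced in \cite[Definition~4]{GGLS} one word at a time.

\begin{definition}
    A word $w\in\lang(X)$ is \emph{$\varphi$-stable} if $H_u=H_w$ for every $u\in w\cA^*\cap\lang(X)$. The shift space $X$ has \emph{eventually $\varphi$-stable return groups} if, for some $M\in\N$, all words of length $M$ in $\lang(X)$ are $\varphi$-stable.
\end{definition}

This definition involves only right extensions. However, by recurrence, any extension of $w$ is a suffix of a right extension of $w$, and this is enough to control all of them.

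\begin{lemma}\label{l:key}
    If $w$ is $\varphi$-stable and $u=pws\in\lang(X)$, then $H_u^{\,p}=H_w$.
\end{lemma}

\begin{proof}
    Choose $q\in w\cA^*$ with $qu\in\lang(X)$. Then $H_{qu}=H_w$, as $w$ is $\varphi$-stable. Moreover, $qpw\in\lang(X)\cap w\cA^*$, so $\varphi(qp)\in H_w$ by Lemma~\ref{l:factor}(a). Applying Lemma~\ref{l:factor}(b) twice, we get
    \[
        H_w=H_w^{\,qp}=\bigl(H_{qu}^{\,q}\bigr)^p\leq H_u^{\,p}\leq H_w. \qedhere
    \]
\end{proof}

\subsection{Equivalent conditions}

A group $G$ is \emph{subgroup separable} if, whenever $K\leq G$ is finitely generated and $h\in G\setminus K$, some morphism $\pi$ from $G$ onto a finite group satisfies $\pi(h)\notin\pi(K)$.

The following statement contains \cite[Theorem~21]{GGLS}. It adds assertion \ref{i:word}, and the implication from \ref{i:finite} to \ref{i:stable} in arbitrary groups.

\begin{theorem}\label{t:main}
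    For a minimal shift space $X$ over $\cA$ and a group morphism $\varphi\from F_\cA\to G$, consider the assertions:
    \begin{enumerate}
        \item\label{i:stable} $X$ has eventually $\varphi$-stable return groups;
        \item\label{i:finite} there are only finitely many subgroups $H_u$, $u\in\lang(X)$;
        \item\label{i:cofinite} some conjugacy class contains $H_u$ for all but finitely many $u\in\lang(X)$;
        \item\label{i:infinite} some conjugacy class contains $H_u$ for infinitely many $u\in\lang(X)$;
        \item\label{i:word} some word of $\lang(X)$ is $\varphi$-stable.
    \end{enumerate}
    For every $G$, we have
    \[
        \text{\ref{i:stable}}\iff\text{\ref{i:finite}}\iff\text{\ref{i:word}}\implies\text{\ref{i:cofinite}}\implies\text{\ref{i:infinite}}.
    \]
    If $G$ is subgroup separable, then the five assertions are equivalent.
\end{theorem}

\begin{proof}
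    \ref{i:stable} implies \ref{i:finite}, since every return group is then that of a word of length at most $M$. Also, \ref{i:cofinite} implies \ref{i:infinite}, since $\lang(X)$ is infinite.

    \ref{i:finite} implies \ref{i:word}. Take $w$ such that $H_w$ is minimal for inclusion. Since $H_{ws}\leq H_w$ whenever $ws\in\lang(X)$, the word $w$ is $\varphi$-stable.

    \ref{i:word} implies \ref{i:stable} and \ref{i:cofinite}. Let $w$ be $\varphi$-stable, and let $M$ be such that every word of length $M$ in $\lang(X)$ contains $w$. Write such a word as $v=pws$. By Lemma~\ref{l:key}, every $u\in v\cA^*\cap\lang(X)$, including $v$ itself, satisfies $H_u=\varphi(p)H_w\varphi(p)^{-1}$. This gives both assertions.

    \ref{i:infinite} implies \ref{i:word} when $G$ is subgroup separable. Let $W$ be an infinite set of words with conjugate return groups. Fix $w\in W$ and let $u\in w\cA^*\cap\lang(X)$. Any long enough word of $W$ has the form $pus$, and Lemma~\ref{l:factor}(b) gives
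    \[
        K:=H_{pus}^{\,p}\leq H_u\leq H_w.
    \]
    The subgroup $K$ is finitely generated and conjugate to $H_w$. If $\pi$ maps $G$ onto a finite group, then $\pi(K)$ is a subgroup of $\pi(H_w)$ of the same order, so $\pi(K)=\pi(H_w)$. By separability, $K=H_w$. Hence $H_u=H_w$, and $w$ is $\varphi$-stable.
\end{proof}

In particular, the dichotomy of \cite[Corollary~22]{GGLS} needs no hypothesis on $G$.

\begin{corollary}
    If $X$ does not have eventually $\varphi$-stable return groups, then there are words $u_0,u_1,\ldots\in\lang(X)$, each a prefix of the next, such that the subgroups $H_{u_n}$ are strictly decreasing.
\end{corollary}

\begin{proof}
    By Theorem~\ref{t:main} no word is $\varphi$-stable, so every word has a right extension with a strictly smaller return group.
\end{proof}

\section{Beyond subgroup separable groups}\label{s:example}

We now show that neither of the two one-way implications of Theorem~\ref{t:main} can be reversed in general. The example combines two classical objects, the period-doubling sequence and the solvable Baumslag--Solitar groups.

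For an integer $k\geq2$, let $G_k$ be the group of affine maps of $\R$ generated by $a\from\xi\mapsto\xi+1$ and $t\from\xi\mapsto k\xi$. The slopes of its elements are the numbers $k^j$, $j\in\Z$, and $ga^dg^{-1}$ is the translation by $k^jd$ when $g$ has slope $k^j$. Hence, for integers $d,e\geq1$,
\begin{equation}\label{eq:conj}
    \gen{a^d}\text{ and }\gen{a^e}\text{ are conjugate in }G_k\iff d/e\in\{k^j\mid j\in\Z\}.
\end{equation}

Let $\nu$ be the $2$-adic valuation and, for $i\geq1$, let $y_i\in\{0,1\}$ be the parity of $\nu(i)$. Let $X$ be the shift space over $\cA=\{0,1,c\}$ generated by the sequence
\[
    x=c\,y_1\,c\,y_2\,c\,y_3\cdots,
\]
indexed from $0$. Define a morphism $\varphi_k$ from $F_\cA$ onto $G_k$ by $\varphi_k(c)=t$ and $\varphi_k(0)=\varphi_k(1)=t^{-1}a$.

\begin{proposition}\label{p:example}
    The shift space $X$ is minimal. For $\varphi=\varphi_2$, assertion \ref{i:cofinite} of Theorem~\ref{t:main} holds and \ref{i:stable} fails. For $\varphi=\varphi_4$, assertion \ref{i:infinite} holds and \ref{i:cofinite} fails.
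\end{proposition}

\begin{proof}
    Let $v_n=cy_1\cdots cy_{2^n}$. This word occurs in $x$ only at even positions, and it occurs at position $2m$ exactly when $y_{m+i}=y_i$ for $1\leq i\leq2^n$.
    \begin{itemize}
        \item This holds if $2^{n+1}$ divides $m$, since then $\nu(m+i)=\nu(i)$ for all these $i$.
        \item It holds if $m=3\cdot2^n$, since then $\nu(m+i)=\nu(i)$ for $i<2^n$, while $\nu(m+2^n)=n+2$.
        \item It fails if $2^n$ does not divide $m$, since then $i=2^{\nu(m)+1}\leq2^n$ satisfies $\nu(m+i)=\nu(i)-1$.
    \end{itemize}
    By the first item, $x$ is uniformly recurrent. Thus $X$ is minimal and $\lang(X)$ is the set of factors of $x$.

    Let $v\in\lang(X)$ be non-empty. Its return words have even length; denote the gcd of these lengths by $2d(v)$. This is also the gcd of the distances between occurrences of $v$ in $x$, so the three items give $d(v_n)=2^n$. As $v$ is a factor of some $v_n$, the number $d(v)$ divides $2^n$ and is a power of $2$.

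    A return word to $v$ of length $2\ell$ is mapped by $\varphi_k$ to $a^\ell$ if $v$ begins with $c$, and to $t^{-1}a^\ell t$ otherwise. Therefore $H_v$ is conjugate to $\gen{a^{d(v)}}$, and $H_{v_n}=\gen{a^{2^n}}$.

    We conclude with \eqref{eq:conj}. For $k=2$, the return groups of all non-empty words are conjugate, but the $H_{v_n}$ are pairwise distinct. So \ref{i:cofinite} holds, while \ref{i:finite} and \ref{i:stable} fail. For $k=4$, the groups $H_{v_n}$ and $H_{v_{n'}}$ are conjugate exactly when $n-n'$ is even. So \ref{i:infinite} holds and \ref{i:cofinite} fails.
\end{proof}

\section{An open question}

The proof of Theorem~\ref{t:main} uses separability only to ensure that no finitely generated subgroup of $G$ is conjugate to a proper subgroup of itself. For a finitely generated group $G$, is this property also necessary for \ref{i:cofinite} to imply \ref{i:stable} for all minimal shift spaces and all morphisms onto $G$?

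\end{document}
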